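\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Dual submanifolds and Blaschke's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two submanifolds are dual if they induce conformal metrics and have the same central sphere congruence. Dajczer and Vlachos described the dual of a superconformal surface. We describe dual pairs in every dimension and codimension, with no assumption of superconformality. In dimension at least three, a submanifold has a dual exactly when it is conformally equivalent to a minimal Euclidean submanifold or to a product of minimal submanifolds in $\Hy^a\times\Sf^b$, and all duals are given explicitly. Dual surfaces are expressed through minimal surfaces in hyperbolic space. We also solve Blaschke's problem, in which the common sphere congruence is arbitrary, in any dimension $m\geq3$ and any codimension. The solution includes a family that is missing from the known classification for hypersurfaces.
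\end{abstract}

The \emph{central sphere} of an immersion $f\colon M^m\to\Sf^N$ at a point is the tangent $m$-sphere that has there the mean curvature vector of $f$. It depends only on the conformal structure of $\Sf^N$. Two immersions $f,\tilde f\colon M^m\to\Sf^N$ with $f(x)\neq\tilde f(x)$ for all $x$ form a \emph{Blaschke pair} if they induce conformal metrics and, for each $x$, some $m$-sphere is tangent to $f$ at $f(x)$ and to $\tilde f$ at $\tilde f(x)$. The pair is \emph{dual} if that sphere is the central sphere of both. A point that lies on all central spheres of $f$, but not on $f$, is also accepted as a dual of $f$.

Duality goes back to the work of Blaschke \cite{bl} and Bryant \cite{br} on Willmore surfaces in $\Sf^3$. In arbitrary codimension, by Ejiri \cite{ej} and Ma \cite{ma}, the surfaces with a dual are the S-Willmore ones. They include all \emph{superconformal} surfaces of $\Sf^4$, that is, those whose ellipses of curvature are nondegenerate circles. Dajczer and Tojeiro \cite{dt1} parametrized the latter by means of a minimal surface and its conjugate.

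Dajczer and Vlachos \cite{dv} treated superconformal surfaces of higher codimension. Under regularity and substantiality assumptions, they proved that a dual superconformal surface exists exactly in the S-Willmore case, and gave a formula for it. They also showed that the dual is a point, or is obtained by an inversion possibly followed by a point reflection, precisely for minimal surfaces in space forms.

In this paper we drop both the superconformality and the restriction to surfaces. Afterwards we also drop the requirement that the common spheres be central.
\vspace{1ex}

Let $\Q^a_c$ stand for $\R^a$ if $c=0$, for the unit sphere $\Sf^a$ if $c=1$, and for the hyperboloid $\<x,x\>=-1$ in Lorentz space $\Lo^{a+1}$ if $c=-1$. The hyperboloid has two sheets, one of which is $\Hy^a$. For $a+b=N$, we map $\Q^a_c\times\Q^b_{-c}$ conformally to $\Sf^N$, the set of null lines of $\Lo^{N+2}$. The map is inverse stereographic projection if $c=0$, and $(x,y)\mapsto[x+y]$ otherwise.

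By a \emph{cone} we mean an immersion into a vector space whose position vector is everywhere tangent. Let $\Phi$ be a holomorphic cone in $\C^l$ whose tangent spaces are isotropic for the complex bilinear inner product. The immersions $\re(t\Phi)$, $|t|=1$, form the associated family of a minimal real Kaehler cone; see \cite{dg} and \cite{dt3}. Given such cones $\Phi_j$, unit complex numbers $t_j$ and arbitrary Euclidean cones $h_\pm$, set
\begin{align*}
h&=h_+\times h_-\times\re\Phi_1\times\dots\times\re\Phi_r,\\
\tilde h&=h_+\times(-h_-)\times\re(t_1\Phi_1)\times\dots\times\re(t_r\Phi_r).
\end{align*}
Factors may be absent or reduce to the origin. The cones $h$ and $\tilde h$ have the same tangent spaces and metric, $|h|=|\tilde h|$, and each is minimal exactly when $h_+$ and $h_-$ are. A \emph{conical pair} is one of the following, restricted to the set where $f\neq\tilde f$:
\begin{itemize}
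\item[(a)] $f=h$ and $\tilde f=\lambda\tilde h$ in $\R^N$, where $\lambda>0$ is constant.
\item[(b)] $f=g\times\mathrm{id}\times h$ and $\tilde f=g\times(\mathrm{id}+1)\times\tilde h$ in $\R^a\times\R\times\R^{N-a-1}$, where $g$ is any immersion into $\R^a$.
\item[(c)] $f=g\times h$ and $\tilde f=g\times\tilde h$ in $\Hy^a\times\Sf^b$, where $g$ is any immersion into $\Hy^a$ and the cones are restricted to $|h|=1$.
\end{itemize}
Points count as minimal submanifolds. Two pairs are conformally equivalent if they differ by a reparametrization and a single Moebius transformation.

\begin{theorem}\label{main}
An immersion $f\colon M^m\to\Sf^N$, $m\geq3$, has locally a dual if and only if it is locally conformally equivalent to a minimal submanifold of $\R^N$ or to a product of minimal submanifolds in $\Hy^a\times\Sf^b$, where $a,b\geq0$ and $a+b=N$. Moreover:
\begin{itemize}
\item[(i)] A point is a dual of $f$ if and only if stereographic projection from it makes $f$ minimal.
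\item[(ii)] Near each point, a dual pair is conformally equivalent to a conical pair with $g$ and $h$ minimal. Conversely, every such conical pair is dual.
\end{itemize}
\end{theorem}

The three special cases in \cite{dv} correspond to part $(i)$ and to type (c) with $h=h_-$ and $a=0$ or $b=0$. The higher dimensional analogues of superconformal surfaces are the Wintgen ideal submanifolds. At their nonumbilic points the kernel of the trace-free second fundamental form has codimension two; see \cite{mx} and \cite{dv2}.

\begin{corollary}\label{cor}
Let $f\colon M^m\to\Sf^N$ be an immersion with $m\geq3$.
\begin{itemize}
\item[(i)] If $f$ is Wintgen ideal and has no umbilic points, then it has locally a dual if and only if it is locally conformally equivalent to a minimal submanifold of a space form.
\item[(ii)] If $M^m$ is compact and connected, then $f$ has a dual if and only if it is conformally equivalent to a minimal submanifold of $\Sf^N$.
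\end{itemize}
\end{corollary}

For surfaces, the natural minimal surface attached to a dual pair lives in hyperbolic space. Let $\sigma=(\sigma_0,\tau)\colon M^2\to\Hy^{N+2}\subset\Lo^{N+2}\times\R$ be minimal, where $M^2$ is simply connected and has complex structure $J$. Since $\Delta\sigma$ is proportional to $\sigma$, there is a map $\sigma^*$, which we call a \emph{conjugate} of $\sigma$, such that
\begin{equation}\label{conj}
d\sigma^*=(\sigma_0\,d\tau-\tau\,d\sigma_0)\circ J.
\end{equation}

\begin{theorem}\label{surf}
Let $f,\tilde f\colon M^2\to\Sf^N$ be a dual pair without umbilic points. Then locally on an open dense subset, either the pair is conformally equivalent to a minimal surface of $\Sf^N$ and its antipodal image, or
\[
f=[\sigma_0+\sigma^*]\quad\text{and}\quad\tilde f=[\sigma_0-\sigma^*]
\]
for a minimal surface $\sigma$ in $\Hy^{N+2}$ and a conjugate such that $\sigma_0\pm\sigma^*$ are null. Conversely, such data define a dual pair wherever $f$ is an immersion. Moreover:
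\begin{itemize}
\item[(i)] Away from umbilic points, if one of $f$, $\tilde f$ and $\sigma$ is superconformal, then so are the other two.
\item[(ii)] If $\tilde f$ is the composition of $f$ with any Moebius transformation, then $f$ is conformally equivalent to a minimal surface in $\Sf^N$ or $\Hy^N$, and $\tilde f$ is its antipodal image or its reflection across the ideal boundary.
\end{itemize}
\end{theorem}

\emph{Blaschke's problem} asks for all Blaschke pairs. It was solved for surfaces by Blaschke \cite{bl} in $\Sf^3$ and by Ma \cite{ma} in $\Sf^N$. For $m\geq3$, Tojeiro \cite{to} solved it for Ribaucour sphere congruences, and Dajczer and Tojeiro \cite{dt2} studied hypersurfaces. We know of no earlier treatment of the general case.

A Blaschke pair $f_0,\tilde f_0\colon L\to\Q^a_c$ is \emph{isometric} if both maps induce the same metric. For $c=-1$ they may lie in different sheets. If $g$ is any immersion into $\Q^b_{-c}$, we call $(f_0\times g,\tilde f_0\times g)$ a \emph{product} over $(f_0,\tilde f_0)$.

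\begin{theorem}\label{blaschke}
Let $f,\tilde f\colon M^m\to\Sf^N$, $m\geq3$, be a Blaschke pair. Then locally on an open dense subset it is conformally equivalent to one of the following:
\begin{itemize}
\item[(i)] A conical pair.
\item[(ii)] A product over an isometric Blaschke pair of curves.
\item[(iii)] A product over an isometric dual pair of surfaces, or a product over a pair conformally equivalent to such a product.
\end{itemize}
Conversely, all of these are Blaschke pairs.
\end{theorem}

Case $(ii)$ belongs to the Ribaucour class of \cite{to}. The pairs of surfaces in $(iii)$ have a simple parametrization when $c=0$. For a spacelike minimal surface $\delta=(\delta_0,\tau)$ in de Sitter space $\Sf^N_1=\{(x,\tau)\in\R^N\times\R:|x|^2-\tau^2=1\}$, define a conjugate $\delta^*\colon M^2\to\R^N$ as in \eqref{conj}.

\begin{theorem}\label{flat}
For every such $\delta$, the maps
\[
f=\delta^*+\delta_0\quad\text{and}\quad\tilde f=\delta^*-\delta_0
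\]
form an isometric dual pair in $\R^N$. Conversely, an isometric dual pair of surfaces in $\R^N$ without umbilic points is, locally on an open dense subset, either homothetic to such a pair or symmetric with respect to a hyperplane.
\end{theorem}

For $N=3$ this produces Bonnet pairs (see \cite{kpp}) of dual Willmore surfaces. Hence case $(iii)$ occurs for hypersurfaces, contrary to Theorem~1 of \cite{dt2}. The paper ends with an explicit example that can be checked directly.

We point out two limitations. In Theorem \ref{surf}, the requirement that $\sigma_0\pm\sigma^*$ be null is a condition on $\sigma$, so the representation is not by free data as in \cite{dt1}. For $c\neq0$, we characterize the isometric dual pairs of surfaces (Remark \ref{rem}) but do not parametrize them freely.

The use of an orthogonal tensor and its complex eigenbundles follows \cite{dt3}, where the analogous problem for the Gauss map is solved and Kaehler cones also appear. The splitting arguments are variants of Moore's lemma \cite{mo} and of its conformal version in \cite{to}.

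\section{Preliminaries}

We first recall the light cone model, for which we refer to \cite{hj} and \cite{bc}, and then derive the structure equations of a Blaschke pair.
\vspace{1ex}

Moebius transformations are induced by orthochronous Lorentz transformations of $\Lo^{N+2}$, and $m$-spheres correspond to Lorentzian subspaces of dimension $m+2$. If $Y$ is a lift of $f$ to the light cone, the central sphere is spanned by $Y$, $Y_*TM$ and $\Delta Y$. For $P\neq0$, the null vectors $y$ with $\<y,P\>=-1$ form a space form of curvature $-\<P,P\>$, and
\begin{equation}\label{min}
f\text{ is minimal in it}\iff P\text{ belongs to every central sphere of }f.
\end{equation}
If $n,n^*$ are null and $\<n,n^*\>=-1$, stereographic projection from $[n]$ identifies $x\in\R^N=\{n,n^*\}^\perp$ with $[n^*+x+\frac12|x|^2n]$. We write
\[
(u\wedge v)z=\<v,z\>u-\<u,z\>v,
\]
and extend all tensors complex multilinearly.

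A Blaschke pair has unique future pointing lifts $Y,Z$ that induce the same metric and satisfy $\<Y,Z\>=-1$. We give $M^m$ this metric, with Levi-Civita connection $\nabla$. The common spheres form a bundle $V=\spa\{Y,Z\}\oplus E$, where $E$ is orthogonal to $Y$ and $Z$. We identify $X\in TM$ isometrically with the $E$-component of $Y_*X$. Then there are a one-form $\omega=\<w,\cdot\,\>$ and an orthogonal tensor $T$ such that
\begin{equation}\label{YZ}
Y_*X=\omega(X)Y+X\quad\text{and}\quad Z_*X=-\omega(X)Z+TX.
\end{equation}
The derivative in $\Lo^{N+2}$ of a section $U$ of $E$ is
\begin{equation}\label{U}
\bar\nabla_XU=\nabla'_XU+\<TX,U\>Y+\<X,U\>Z+\beta(X,U),
\end{equation}
where $\nabla'$ is a metric connection on $E$ and $\beta$ takes values in $V^\perp$. For $\xi\in V^\perp$ set $\<A_\xi X,U\>=\<\beta(X,U),\xi\>$. The $V^\perp$-component of the flatness of $\bar\nabla$ is the Codazzi equation
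\begin{equation}\label{cod}
\nabla^\perp_X\beta(X',U)-\beta(X',\nabla'_XU)-\nabla^\perp_{X'}\beta(X,U)+\beta(X,\nabla'_{X'}U)=\beta([X,X'],U).
\end{equation}

\begin{lemma}\label{str}
The form $\beta$ is symmetric, $\beta(TX,X')=\beta(X,TX')$, and
\begin{gather}
\nabla'_X=\nabla_X-X\wedge w,\qquad\nabla_XT=T(X\wedge w)+(X\wedge w)T,\label{dT}\\
d\omega(X,X')=\<X,TX'\>-\<TX,X'\>.\label{dw}
\end{gather}
The pair is dual if and only if $\tr A_\xi=\tr A_\xi T=0$ for all $\xi$.
\end{lemma}

\begin{proof}
Take components in $\bar\nabla_XY_*X'-\bar\nabla_{X'}Y_*X=Y_*[X,X']$ and in the same identity for $Z$. The $V^\perp$-components give the first two assertions. The $Y$-component of the first identity gives \eqref{dw}.

The $E$-components say that the metric connections $\nabla'$ and $T^{-1}\nabla'T$ have torsion $\omega(X)X'-\omega(X')X$ and its negative, respectively. A metric connection is determined by its torsion. Hence they are $\nabla_X-X\wedge w$ and $\nabla_X+X\wedge w$, which gives \eqref{dT}. Finally, $\<\Delta Y,\xi\>=\tr A_\xi$ and $\<\Delta Z,\xi\>=\tr A_\xi T$.
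\end{proof}

Thus $A_\xi T=T^{-1}A_\xi$, and $\ker\beta$ is invariant by $T$. Let $E_t\subset E\otimes\C$ be the eigenspace of $T$ for the eigenvalue $t$. Then
\begin{equation}\label{blocks}
\beta(E_t,E_{t'})=0\ \text{ if }t\neq t',\qquad A_\xi E_t\subset E_{\bar t}.
\end{equation}
For $\ep=\pm1$ we regard $E_\ep$ as a real subspace and denote by $w_\ep$ the $E_\ep$-component of $w$. By \eqref{blocks}, both $A_\xi$ and $A_\xi T$ are trace free on $E'=(E_1\oplus E_{-1})^\perp$. In particular, \emph{a Blaschke pair of surfaces is dual wherever $T$ has nonreal eigenvalues}.

\begin{lemma}\label{ex}
Conical pairs and products are Blaschke pairs. A conical pair is dual if and only if $g$ and $h$ are minimal.
\end{lemma}

\begin{proof}
In (a) and (b) the metrics are homothetic and the affine tangent spaces coincide. These spaces are central exactly when the mean curvature vanishes.

In (c) the lifts $g+h$ and $g+\tilde h$ are isometric. They lie, together with their derivatives, in the sum $V$ of the tangent spaces of $h$ and of the cone over $g$. The $V^\perp$-component of $\Delta(g+h)$ is the sum of the traces of the second fundamental forms of the two factors, and these are orthogonal. The same holds for $g+\tilde h$.

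The natural lifts of a product are isometric and have equal derivatives along the second factor. Along the first factor they restrict to a Blaschke pair. Hence the derivative of each lift lies in the span of both lifts and the derivative of the other.
\end{proof}

\section{The proofs}

In this section we prove Theorems \ref{main} and \ref{blaschke}. The main tool is the isometry $G$ of $V$ determined by $GY=Z$ and $GY_*X=Z_*X$. This is the usual identification of the Cartan bundles of two conformal metrics (cf.\ \cite{bc}), which here acts on a single bundle. By \eqref{YZ},
\begin{equation}\label{G}
GU=TU-2\omega(U)Z\ \text{ for }U\in E,\qquad GZ=Y-2Tw+2|w|^2Z.
\end{equation}
Let $D$ be the connection induced on $V$. By the Gauss equation its curvature is
\[
R(X,X')=\sum_\xi A_\xi X\wedge A_\xi X',
\]
where $\xi$ runs over an orthonormal basis of $V^\perp$.

\begin{lemma}\label{S}
There is a symmetric tensor $S$ such that $G^{-1}(D_XG)=Y\wedge SX$. It satisfies
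\begin{equation}\label{gauss}
\sum_\xi\big(A_\xi TX\wedge A_\xi TX'-A_\xi X\wedge A_\xi X'\big)=SX\wedge X'+X\wedge SX'.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\Theta_X=G^{-1}(D_XG)$ is skew-symmetric and kills $Y$. Moreover,
\[
\Theta_XX'=G^{-1}D_XZ_*X'-D_XY_*X'
\]
is symmetric in $X,X'$. Thus $\<\Theta_XX',X''\>$ is symmetric in its first two arguments and skew in the last two, so it vanishes. Hence $\Theta_XX'=\<SX,X'\>Y$ with $S$ symmetric, and $\Theta_X=Y\wedge SX$.

The connection $G^{-1}DG=D+\Theta$ has curvature $G^{-1}RG$. Since $[\Theta_X,\Theta_{X'}]=0$, we obtain $G^{-1}RG-R=d^D\Theta$. Modulo terms $Y\wedge v$, we have
\[
d^D\Theta(X,X')\equiv X\wedge SX'+SX\wedge X'.
\]
Also $G^{-1}U\equiv T^{-1}U$ modulo $Y$ for $U\in E$. Taking the $E\wedge E$-component gives \eqref{gauss}.
\end{proof}

Suppose that $S\equiv0$. Then $G$ commutes with $R$. As $R$ kills $Y$ and $Z$, it kills $GZ$, and \eqref{G} yields
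\begin{equation}\label{Rw}
R(X,X')Tw=0.
\end{equation}
We shall combine this with the following observation. If $F\subset E$ is a subspace that all $A_\xi$ preserve and on which they are trace free, then
\begin{equation}\label{pos}
\tr\big(X\in F\mapsto R(X,v)v\big)=-\sum_\xi|A_\xi v|^2\quad\text{for }v\in F.
\end{equation}

\begin{lemma}\label{dual}
For a dual pair, $S\equiv0$ if $m\geq3$. In any dimension, if the pair is dual and $S\equiv0$, then $w\in\ker\beta$.
\end{lemma}

\begin{proof}
Apply \eqref{gauss} to a vector and take the trace in $X$. Since $(A_\xi T)^2=A_\xi^2$ and $A_\xi$, $A_\xi T$ are trace free, the left hand side gives zero. Hence $(m-2)S+(\tr S)I=0$, and $S=0$ if $m\geq3$. The second assertion follows from \eqref{Rw} and \eqref{pos} with $F=E$ and $v=Tw$.
\end{proof}

\begin{proposition}\label{conical}
If $S\equiv0$ and $w\in\ker\beta$ everywhere, then near each point the pair is conformally equivalent to a conical pair.
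\end{proposition}

\begin{proof}
On $\hat M=M\times\{(p,q):p>|q|\}$ consider $\Psi=pY+qZ$. The $E$-component of $\Psi_*X$ is $(p+qT)X$. So $\Psi$ is a Lorentzian cone with tangent bundle $V$ and Levi-Civita connection $D$. Its second fundamental form is
\[
\alpha(v,v')=\beta\big((p+qT)^{-1}v_E,v'_E\big).
\]
By \eqref{G} we have $(Gv)_E\equiv Tv_E$ modulo $Tw\in\ker\beta$. Therefore $\alpha(Gv,v')=\alpha(v,Gv')$. Since $G$ is parallel, $\alpha(\Psi,\cdot)=0$ and $D_v\Psi=v$, every polynomial $B$ in $G$ satisfies
\begin{equation}\label{poly}
\alpha(B\Psi,\cdot)=0\quad\text{and}\quad\bar\nabla_v(B\Psi)=Bv.
\end{equation}
The vector $\Psi$ is null exactly where $q=0$. Thus $M^m$ is the space of rays of this hypersurface, and there $f=[\Psi]$ and $\tilde f=[G\Psi]$.

Let $V=V_0\oplus V_1\oplus\cdots$ be the orthogonal decomposition into generalized eigenspaces of $G+G^{-1}$. The summands are parallel and the projections are polynomials in $G$. Since $GY=Z$, the map $G$ is orthochronous. By the normal form of Lorentz transformations, one summand, say $V_0$, is Lorentzian, and $G|_{V_0}$ is one of the following:
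\begin{itemize}
\item the identity;
\item a boost of the plane $V_0$;
\item $\exp(n\wedge s)$, with $n$ null and $s\perp n$ a unit vector.
\end{itemize}
On each other summand, $G=\pm I$ or $G=(\re t_j)I+(\operatorname{Im}t_j)J_j$, where $J_j$ is a parallel orthogonal complex structure.

Locally $\hat M$ is a product of leaves of the $V_j$. By \eqref{poly}, the components $\Psi_j$ of $\Psi$ and their images $G\Psi_j$ depend only on the $j$-th factor, and $\Psi_j$ is a cone with tangent bundle $V_j$. So $V_j$ depends only on the $j$-th factor. Consequently the linear spans $\Lo_j$ of the fibers of the $V_j$ are mutually orthogonal, and $\Lo_0$ is Lorentzian.

On a complex summand, \eqref{poly} shows that $\Phi_j=\Psi_j-iJ_j\Psi_j$ has differential $v\mapsto v-iJ_jv$. Thus $\Phi_j$ is a holomorphic cone with isotropic tangent spaces, $\Psi_j=\re\Phi_j$ and $G\Psi_j=\re(t_j\Phi_j)$. We conclude that
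\[
\Psi=\Psi_0+h\quad\text{and}\quad G\Psi=G\Psi_0+\tilde h,
\]
where $h$ and $\tilde h$ are cones in $\Lo_0^\perp$ as in the introduction.

Note that $Y$ is never an eigenvector of $G$, because $\<Y,GY\>=-1$. In the first two cases it follows that $h\neq0$ where $q=0$, so $\Psi_0$ is timelike there.

If $G|_{V_0}=I$, normalizing by $|h|=1$ gives a pair of type (c).

If $G|_{V_0}$ is a boost, then $\Psi_0$ and $G\Psi_0$ span $V_0$. By \eqref{poly} we have $V_0\subset\ker\alpha$, hence $V_0$ and $G|_{V_0}$ are constant. Choose null vectors $n,n^*\in V_0$ with $\<n,n^*\>=-1$ and $Gn=\lambda n$, and normalize by $\<\Psi,n\>=-1$. Stereographic projection from $[n]$ gives $f=h$ and $\tilde f=\lambda\tilde h$, which is type (a).

In the last case $\<Y,n\>\neq0$, so $(G-I)\Psi_0$ and $(G-I)^2\Psi_0$ span the same plane as $n$ and $s$. By \eqref{poly} this plane lies in $\ker\alpha$. Hence the parallel bivector $n\wedge s$ is constant, and we may take $n$ and $s$ constant. Choose $n^*\in\Lo_0$ orthogonal to $s$. The slice $\<\Psi_0,n\>=-1$ of $\Psi_0$ is tangent to $n$ and $s$. It is therefore locally of the form
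\[
n^*+g(u)+x_1s+x_2n,
\]
where $g$ is an immersion into $\Lo_0\cap\{n,n^*,s\}^\perp$. The condition $\<\Psi,\Psi\>=0$ determines $x_2$. Under stereographic projection from $[n]$, the map $\exp(n\wedge s)$ is the translation by $s$. We obtain type (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part $(i)$ is \eqref{min} for null $P$. Part $(ii)$ follows from Lemma \ref{dual}, Proposition \ref{conical} and Lemma \ref{ex}.

For a minimal conical pair, $f$ is minimal in $\R^N$ in cases (a) and (b), and is a product of minimal submanifolds in case (c). Conversely, a minimal submanifold of $\R^N$ has the point at infinity as a dual. A minimal product $g\times k$ in $\Hy^a\times\Sf^b$ has the dual $g\times(-k)$ by Lemma \ref{ex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The ``if'' parts follow from the preceding proof.

$(i)$ We may assume that $f=g\times k$ is a product of minimal submanifolds in $\Hy^a\times\Sf^b$. Its trace-free second fundamental form is $\alpha_g\oplus\alpha_k$. The kernel of a nonzero trace-free form has codimension at least two. Hence, near a point where one of $\alpha_g,\alpha_k$ is nonzero, the other vanishes. A totally geodesic factor spans a fixed subspace that is contained in all central spheres. Now apply \eqref{min} with $P$ a value of that factor.

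$(ii)$ There is no compact minimal submanifold in $\R^N$, so the dual is not a point. For the same reason $G|_{V_0}=I$ in the proof of Proposition \ref{conical}. Indeed, otherwise $V$ would contain a constant null eigenline of $G$, and this line is never spanned by $Y$.

Normalizing the $V_0$-component of $Y$ gives a map $\gamma\colon M^m\to\Hy^{N+1}$. Locally it is a projection followed by a minimal immersion $g$, whose dimension is $l=\operatorname{rank}V_0-1$. For $P\in\Hy^{N+1}$ the positive function $u=-\<g,P\>$ satisfies $\Delta u=lu$. Since $-\<\gamma,P\>$ attains a maximum, $l=0$. Thus $\gamma$ is a constant timelike vector in $V$, and \eqref{min} applies.
\end{proof}

We turn to general Blaschke pairs. For the rest of this section we work on an open set where the eigenvalues of $T$ have constant multiplicities. For a section $U$ of $E_\ep$, equation \eqref{dT} gives
\begin{equation}\label{key}
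(\ep-T)\nabla_XU=(\ep+T)\big(\omega(U)X-\<X,U\>w\big).
\end{equation}

\begin{lemma}\label{real}
If $w_\ep\neq0$, then $E_\ep$ has rank one. If $T$ has a nonreal eigenvalue, then $w_\ep\in\ker\beta$.
\end{lemma}

\begin{proof}
For $X\in E_\ep$, the $E_\ep$-component of \eqref{key} is $\omega(U)X=\<X,U\>w_\ep$. This proves the first assertion.

Let $e$ be a section of $E_t$, where $t\notin\R$ and $\<e,\bar e\>=1$. The number $\kappa=(\ep+t)/(\ep-t)$ is imaginary and nonzero. By \eqref{key},
\[
\nabla_eU\equiv\kappa\,\omega(U)e\quad\text{modulo }E_\ep.
\]
It follows that $\<[e,\bar e],U\>=-2\kappa\,\omega(U)$, so the $E_\ep$-component of $[e,\bar e]$ is $-2\kappa w_\ep$. It also follows that $\nabla'_eU\in\C e\oplus(E_\ep\otimes\C)$. By \eqref{blocks}, all terms on the left of \eqref{cod} vanish for $X=e$ and $X'=\bar e$. Hence $\beta(w_\ep,U)=0$ for every $U\in E_\ep$, and $w_\ep\in\ker\beta$ by \eqref{blocks}.
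\end{proof}

\begin{lemma}\label{complex}
Assume that $T$ has a nonreal eigenvalue. If $S\equiv0$, then $w\in\ker\beta$. Where $S\neq0$, the bundle $E'$ has rank two and $w_1=w_{-1}=0$.
\end{lemma}

\begin{proof}
Let $S\equiv0$ and let $w'$ be the $E'$-component of $w$. By Lemma \ref{real} and \eqref{Rw}, the curvature kills $Tw'$. Then \eqref{pos} with $F=E'$ gives $Tw'\in\ker\beta$, and so $w\in\ker\beta$.

For the second assertion, take $e\in E_t$ with $t\notin\R$ and $\<e,\bar e\>=1$. For $X\in E_{t'}$, equation \eqref{gauss} reads
\begin{equation}\label{eig}
(tt'-1)\sum_\xi A_\xi e\wedge A_\xi X=Se\wedge X+e\wedge SX.
\end{equation}
The choice $X=\bar e$ shows that $S$ preserves $\spa\{e,\bar e\}$ and is trace free there. Thus $\<Se,\bar e\>=0$.

Next let $X$ be orthogonal to $e$ and $\bar e$, and apply \eqref{eig} to $\bar e$. The right hand side gives $-SX$. The left hand side gives zero, because $\<A_\xi e,\bar e\>=0$ and $\<A_\xi X,\bar e\>=0$ unless $tt'=1$. So $S$ vanishes on the orthogonal complement of $\spa\{e,\bar e\}$. If $E'$ had rank greater than two, we could apply this to a second vector $e$ in that complement and obtain $S=0$.

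Now let $S\neq0$, so that $Se$ is a nonzero multiple of $\bar e$. For $0\neq X\in E_\ep$, the right hand side of \eqref{eig} is $Se\wedge X\neq0$. Hence $E_\ep\cap\ker\beta=0$, and Lemma \ref{real} gives $w_\ep=0$.
\end{proof}

\begin{proposition}\label{split}
Assume that $0\neq E_\ep\neq E$ and $w_\ep\equiv0$. Then $E_\ep^\perp$ is integrable, and locally the pair is conformally equivalent to a product over its restriction to a leaf of $E_\ep^\perp$.
\end{proposition}

\begin{proof}
On $F=E_\ep^\perp$ consider the skew-symmetric tensor $K=(I+\ep T)(I-\ep T)^{-1}$ and the positive function $y=\det\big((I-\ep T)|_F\big)^{1/2}$. We have $-2\ep T(I-\ep T)^{-1}=I-K$ on $F$. Denoting by $X_F$ the $F$-component of $X$, we obtain from \eqref{dT} that
\[
X(\log y^2)=\tr\big((I-K)(X_F\wedge w)\big)=2\<Kw,X\>.
\]
Thus $\nabla\log y=Kw\in F$.

By \eqref{key}, the $F$-component of $\nabla_XU$ is $-\<X,U\>Kw$ for any section $U$ of $E_\ep$. Hence $F$ and $E_\ep$ are both integrable. Write locally $M^m=L\times M_1$ with $TL=F$ and $TM_1=E_\ep$, and let $X$ and $U$ be vector fields lifted from $L$ and $M_1$. Then $\nabla_UX=\nabla_XU$ lies in $E_\ep$. Since $\<\nabla_UX,U'\>=\<Kw,X\>\<U,U'\>$ for $U'\in E_\ep$, it equals $X(\log y)U$.

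As $Y_*U=U$, equations \eqref{U}, \eqref{dT} and \eqref{blocks} give $\bar\nabla_XY_*U=X(\log y)Y_*U$. Therefore the mixed derivatives of $\bar Y=Y/y$ vanish. The lift $\bar Z=\ep Z/y$ satisfies $\bar Z_*U=\bar Y_*U$, so
\[
\bar Y=Y_1(x)+Y_2(u)\quad\text{and}\quad\bar Z=Z_1(x)+Y_2(u),\qquad(x,u)\in L\times M_1.
\]
Let $\mathcal S$ be the linear span of all derivatives of $Y_2$. Differentiating $\<\bar Y,\bar Y\>=\<\bar Z,\bar Z\>=0$ along $M_1$, we see that all vectors $Y_1(x)-Y_1(x')$ and $Z_1(x)-Y_1(x')$ belong to $\mathcal S^\perp$.

Suppose that $\mathcal S$ is nondegenerate. Then $\bar Y=f_0(x)+g(u)$ and $\bar Z=\tilde f_0(x)+g(u)$, where $f_0,\tilde f_0\in\mathcal S^\perp$ and $g\in\mathcal S$. It follows that
\[
\<f_0,f_0\>=\<\tilde f_0,\tilde f_0\>=-\<g,g\>
\]
is constant. The constant is nonzero, because $f_0$ and $g$ are immersions and one of $\mathcal S,\mathcal S^\perp$ is positive definite. After scaling we have a product with $c=\pm1$.

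Otherwise $\mathcal S\cap\mathcal S^\perp$ is spanned by a null vector $n$. Then $\<\bar Y,n\>=\<\bar Z,n\>$ is constant, and it is nonzero because $f$ is an immersion. Stereographic projection from $[n]$ gives a product in $\R^N=(\mathcal S^\perp/\R n)\oplus(\mathcal S/\R n)$.

In both cases $f_0$ and $\tilde f_0$ induce the same metric. They form a Blaschke pair by \eqref{YZ}, since $T$ preserves $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blaschke}]
Every point of an open dense subset has a neighborhood on which the multiplicities of $T$ are constant and each of $w_1,w_{-1},S$ vanishes either everywhere or nowhere. We work on such a neighborhood.

Suppose first that $T$ has only real eigenvalues, so that $T^2=I$. If $w=0$, then \eqref{G} gives $GZ=Y$, and
\[
SX=G^{-1}(D_XG)Z=G^{-1}(X-T^2X)=0.
\]
The pair is then conical by Proposition \ref{conical}. If $w_\ep\neq0$, then $E_\ep$ has rank one by Lemma \ref{real}. So $E_{-\ep}$ has rank $m-1\geq2$, and $w_{-\ep}=0$ by the same lemma. Proposition \ref{split} applied to $E_{-\ep}$ yields case $(ii)$.

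Suppose now that $T$ has a nonreal eigenvalue. If $S=0$, the pair is conical by Lemma \ref{complex} and Proposition \ref{conical}. If $S\neq0$, then $E'$ has rank two and $w\in E'$. Apply Proposition \ref{split} to a nonzero $E_\ep$. The data $T$ and $\omega$ of the restricted pair are the restrictions of the original ones. Hence, if $E_{-\ep}\neq0$, we can apply the proposition once more. We arrive at a pair of surfaces whose tensor $T$ has nonreal eigenvalues. This pair is dual, and we are in case $(iii)$.

The converse is contained in Lemma \ref{ex}.
\end{proof}

\section{The surface case}

In this section we prove Theorems \ref{surf} and \ref{flat} and give the announced example.
\vspace{1ex}

Consider a dual pair of oriented surfaces without umbilic points. Then $\beta$ is trace free and nowhere zero, so $\ker\beta=0$. The tensor $T$ is a rotation, since for a reflection \eqref{blocks} and the two trace conditions in Lemma \ref{str} would force $\beta=0$.

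Fix $\ep=\pm1$ and write locally $\ep T=e^{2\vt J}$. Since $X\wedge w=-\omega(JX)J$, equation \eqref{dT} becomes
\begin{equation}\label{angle}
\omega=d\vt\circ J.
\end{equation}
In particular, $Y-\ep Z$ is constant on any connected open set where $T=\ep I$. On the set where $T\neq-\ep I$ take $|\vt|<\pi/2$ and define
\[
\sigma_0=\frac{Y+\ep Z}{\sqrt2\cos\vt},\qquad\sigma^*=\frac{Y-\ep Z}{\sqrt2\cos\vt},\qquad\tau=\tan\vt.
\]
We regard $\sigma=\sigma_0+\tau e_0$ as a map into $\Lo^{N+2}\oplus\R e_0$, where $\<e_0,e_0\>=\ep$. We have
\begin{equation}\label{norms}
\<\sigma_0,\sigma^*\>=0,\qquad\<\sigma^*,\sigma^*\>=-\<\sigma_0,\sigma_0\>=\ep(1+\tau^2),\qquad\<\sigma,\sigma\>=-\ep.
\end{equation}
With $\phi=\sqrt2\,e^{\vt J}\colon TM\to E$, equations \eqref{YZ} and \eqref{angle} give
\begin{align}
d\sigma_0(X)&=\tau\,d\vt(X)\sigma_0+d\vt(JX)\sigma^*+\phi X,\label{s1}\\
d\sigma^*(X)&=\tau\,d\vt(X)\sigma^*+d\vt(JX)\sigma_0-\tau\phi JX.\label{s2}
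\end{align}
Since $d\tau=(1+\tau^2)d\vt$, these imply \eqref{conj} and
\begin{equation}\label{metric}
\<d\sigma(X),d\sigma(X)\>=|\phi X|^2+\ep(1+\tau^2)|\nabla\vt|^2|X|^2.
\end{equation}
So $\sigma$ is weakly conformal.

Differentiating \eqref{conj} yields $\tau\Delta\sigma_0=(\Delta\tau)\sigma_0$. Thus $\Delta\sigma$ is proportional to $\sigma$ where $\tau\neq0$. On an open set where $\tau=0$, the map $\sigma^*$ is constant and $\Delta Y=2(\ep Y+Z)$ by \eqref{U}, so the same is true there. By continuity, $\Delta\sigma$ is proportional to $\sigma$ everywhere.

\begin{proof}[Proof of Theorem \ref{surf}]
On an open set where $T=-I$, the timelike vector $Y+Z\in V$ is constant, and the first alternative holds by \eqref{min}. Where $T\neq-I$ take $\ep=1$. By \eqref{metric}, $\sigma$ is then a minimal immersion into $\Hy^{N+2}$, and $\sigma_0\pm\sigma^*$ are multiples of $Y$ and $Z$.

Conversely, let $\sigma$ and $\sigma^*$ be as in the statement, and set $\vt=\arctan\tau$. Then \eqref{norms} holds with $\ep=1$. From \eqref{conj} we obtain
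\[
\<d\sigma_0,\sigma^*\>=-\<\sigma_0,d\sigma^*\>=d\tau\circ J.
\]
Hence \eqref{s1} holds, where now $\phi$ is the component of $d\sigma_0$ orthogonal to $\sigma_0$ and $\sigma^*$. Equations \eqref{s2} and \eqref{metric} follow, and the latter shows that $\phi$ is weakly conformal. Moreover,
\[
d(\sigma_0\pm\sigma^*)(X)\equiv\phi(X\mp\tau JX)\quad\text{modulo }\sigma_0\pm\sigma^*.
\]
So $f$ and $\tilde f$ are immersions exactly where $\phi\neq0$, and there they form a Blaschke pair with $T=e^{2\vt J}$. The pair is dual where $\tau\neq0$. On an open set where $\tau=0$, the unit vector $\sigma^*$ is constant and $\sigma_0$ is minimal in the hyperbolic space orthogonal to it, so the pair is dual by Lemma \ref{ex}. By continuity it is dual everywhere.

$(i)$ Let $z$ be a complex coordinate. The $(2,0)$-parts of the second fundamental forms of $f$ and $\tilde f$ are represented by $\beta_{zz}=\beta(\partial_z,\partial_z)$ and $e^{2i\vt}\beta_{zz}$. By \eqref{s1},
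\[
\sigma_{zz}=\sqrt2\,e^{i\vt}\beta_{zz}+v,\qquad v\in(V\oplus\R e_0)\otimes\C.
\]
Set $\zeta=\sigma^*-ie_0-i\tau\sigma$. From \eqref{conj}, \eqref{norms} and \eqref{s1} we obtain
\[
\<\zeta,\zeta\>=\<\zeta,\sigma\>=\<\zeta,\sigma_z\>=0\quad\text{and}\quad\zeta_z=-2i\tau\sigma_z.
\]
The vector $\zeta$ is nonzero and has no $E$-component, whereas $\sigma_z$ has one. So $\zeta$ and $\sigma_z$ span a maximal isotropic subspace of the four-dimensional complement of $\sigma$ in $(V\oplus\R e_0)\otimes\C$. Since $v$ is orthogonal to $\sigma$, $\sigma_z$ and $\zeta$, it belongs to this subspace. Therefore
\begin{equation}\label{quartic}
\<\sigma_{zz},\sigma_{zz}\>=2e^{2i\vt}\<\beta_{zz},\beta_{zz}\>.
\end{equation}
A surface is superconformal when the $(2,0)$-part of its second fundamental form is isotropic and nonzero. Thus $(i)$ follows from \eqref{quartic} and $\beta_{zz}\neq0$.

$(ii)$ Let $\mathcal T$ be an orthochronous Lorentz transformation with $[\mathcal TY]=[Z]$. As $\mathcal TY$ and $Z$ induce the same metric, they are equal. Since $\mathcal T$ takes central spheres to central spheres, it preserves $V$ and restricts to $G$. Hence $S\equiv0$, and Lemma \ref{dual} gives $w=0$. By \eqref{dw} the rotation $T$ is symmetric, so $T=\ep I$. Then $P=Y-\ep Z$ is a constant vector in $V$ with $\<P,P\>=2\ep$, and the reflection in $P^\perp$ takes $f$ to $\tilde f$. We conclude by \eqref{min}.
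\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Give $M^2$ the metric induced by $\delta$ and set $\vt=\arctan\tau$. Since $|\delta_0|^2=1+\tau^2$, we can write $d\delta_0=\tau\,d\vt\,\delta_0+\psi$ with $\psi$ orthogonal to $\delta_0$. Then
\[
|\psi X|^2=|X|^2+(1+\tau^2)d\vt(X)^2\quad\text{and}\quad d\delta^*(X)=d\vt(JX)\delta_0-\tau\psi JX.
\]
With $X_1=X-\tau JX$ and $X_2=X+\tau JX$, we obtain
\[
f_*X=d\vt(JX_1)\delta_0+\psi X_1\quad\text{and}\quad\tilde f_*X=d\vt(JX_2)\delta_0-\psi X_2.
\]
Hence both maps are immersions, and both induce the metric of $\delta$ multiplied by $(1+\tau^2)\big(1+(1+\tau^2)|\nabla\vt|^2\big)$.

Let $\mathcal R$ be the reflection in the hyperplane orthogonal to $f-\tilde f=2\delta_0$. The formulas above say that $\tilde f_*=\mathcal Rf_*T$ with $T=-e^{2\vt J}$. Reflection in the perpendicular bisector of $f(x)$ and $\tilde f(x)$ preserves every sphere through these two points, so we have a Blaschke pair. This reflection is the one in $(Y-Z)^\perp$, which fixes $E$, so $T$ is the tensor in \eqref{YZ}. Thus the pair is dual where $\tau\neq0$. On an open set where $\tau=0$ it consists of a minimal surface in a round hypersphere and its antipodal image, which is again a dual pair. By continuity it is dual everywhere.

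Conversely, take an isometric dual pair in $\R^N$, and let $[n]$ be the point at infinity. That the pair is isometric means that $\<Y,n\>=\<Z,n\>$. On an open set where $T=I$, the vector $Y-Z$ is constant and orthogonal to $n$, so the pair is symmetric with respect to a hyperplane.

Where $T\neq I$ take $\ep=-1$. Then $\<\sigma_0,n\>=0$, and $\<\sigma^*,n\>$ is a nonzero constant by \eqref{conj}. After a homothety this constant is $-1$. Let $\delta_0$ and $\delta^*$ be the projections of $\sigma_0$ and $\sigma^*$ onto $\R^N=\{n,n^*\}^\perp$. Then $f=\delta^*+\delta_0$ and $\tilde f=\delta^*-\delta_0$. The projection preserves inner products on $n^\perp$. Hence $\delta=(\delta_0,\tau)$ is a weakly conformal harmonic map into $\Sf^N_1$ with conjugate $\delta^*$. By \eqref{metric} its conformal factor is
\[
\mu=2-(1+\tau^2)|\nabla\vt|^2.
\]

It remains to see that $\mu>0$ on a dense set. Taking the inner product of \eqref{s1} with $n$ gives $|n_E|^2=|\nabla\vt|^2/2$. The component of $n$ in $\spa\{Y,Z\}$ has square norm $-1/(1+\tau^2)$. Since $n$ is null, its $V^\perp$-component has square norm $\mu/(2+2\tau^2)$, so $\mu\geq0$. If $\mu=0$ on an open set, then $n\in V$ there, and differentiating gives $n_E\in\ker\beta=0$. But then $\nabla\vt=0$ and $\mu=2$, a contradiction.
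\end{proof}

\begin{remark}\label{rem}
A pair is isometric in the space form determined by $P$ exactly when $\<Y,P\>=\pm\<Z,P\>\neq0$. For a pair as in Theorem \ref{surf}, this says that one of $\sigma_0,\sigma^*$ lies in the hyperplane $P^\perp$ and the other avoids it.

The double products in Theorem \ref{blaschke} do occur. Let $\delta$ lie in a hyperplane $x_N=\lambda\tau$ with $\lambda\neq0$, and assume that $\tau\neq0$. For $\lambda>1$ this hyperplane cuts $\Sf^N_1$ in a round sphere, so there are many such $\delta$. By \eqref{conj} we may take the last coordinate of $\delta^*$ to be zero, and then $f=(f',\lambda\tau)$ and $\tilde f=(\tilde f',-\lambda\tau)$. For any Euclidean submanifold $g_1$, the product $(f',g_1,\lambda\tau)$, $(\tilde f',g_1,-\lambda\tau)$ is also isometric for the hyperbolic metric of the two half-spaces. So we may take a second product with any spherical submanifold $g_2$, and obtain
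\[
(f',g_1,\lambda\tau g_2)\quad\text{and}\quad(\tilde f',g_1,-\lambda\tau g_2).
\]
\end{remark}

\begin{example}
Let $\R^3=\C\times\R$, $|u|<\pi/4$ and $W=\sqrt{\cos2u}$. The helicoid
\[
\delta_0=(e^{iv}\cos u,\ \sin u\cosh v),\qquad\tau=\sin u\sinh v
\]
is a spacelike minimal surface in $\Sf^3_1$ with metric $du^2+W^2dv^2$. A conjugate is
\[
\delta^*=\Big(-\frac W2\,e^{iv}(\cosh v-i\sinh v),\ \int_0^u\frac{\sin^2x}{\sqrt{\cos2x}}\,dx\Big).
\]
Put $f_\pm=\delta^*\pm\delta_0$ and $\varrho=\cos u\cosh v/W$. Differentiation shows that both surfaces have the metric $ds^2=\varrho^2(du^2+W^2dv^2)$ and that their unit normals are
\[
\nu_\pm=\frac{\big(-e^{iv}(\sin^2u\cosh v+i\cos^2u\sinh v),\ \sin u\cos u\big)}{\cos u\cosh v}\mp\frac{\delta_0}{\varrho}.
\]
Their second fundamental forms are
\[
\frac1\varrho\,ds^2\pm\Big(dv^2-\frac{du^2}{W^2}\Big)-\frac{2\tau}W\,du\,dv.
\]
Clearly $f_++\varrho\nu_+=f_-+\varrho\nu_-$. Therefore, for every $m\geq3$, the cylinders $f_\pm\times\mathrm{id}_{\R^{m-2}}$ are isometric hypersurfaces of $\R^{m+1}$ that envelop a common congruence of spheres of radius $\varrho$. Both have principal curvatures
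\[
0\quad\text{and}\quad\frac1\varrho\pm\frac{\sqrt{1+\tau^2}}{\varrho^2W^2}.
\]
None of these equals $1/\varrho$, so the congruence is regular in the sense of \cite{dt2}. Where $\tau\neq0$ the two shape operators do not commute, so the hypersurfaces do not differ by a Moebius transformation.

According to Theorem~1 of \cite{dt2}, they should then be conformally equivalent to cylinders over plane curves, cylinders over two-dimensional cones, or rotation hypersurfaces over plane curves. All of these have at most two distinct principal curvatures, whereas our cylinders have three on an open dense set. Thus the list in that theorem has to be completed by case $(iii)$ of Theorem \ref{blaschke}.
\end{example}

\end{document}
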